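\documentclass{amsart}
\usepackage[top=2.5cm,left=2.5cm,right=2.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A short proof of nonuniqueness in law]{A Short Proof of Nonuniqueness in Law for Stochastic Hypodissipative Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

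\begin{abstract}
We give an elementary, self-contained proof of the theorem of Rehmeier--Schenke and Yamazaki that martingale solutions to the Navier--Stokes equations on $\T^3$ with dissipation $(-\Delta)^\alpha$, $0<\alpha<\frac12$, and additive noise are not unique. The proof iterates one convex integration step whose estimates are homogeneous in the size of the approximate solution. A single deterministic sequence of parameters therefore serves for all paths of the noise and all times. The resulting solutions are global, probabilistically strong, and bounded linearly in terms of the noise.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this note is the stochastic hypodissipative Navier--Stokes system
\begin{equation}\label{HNSE}\tag{$\mathrm{HNSE}$}
\begin{cases}
du+\big[\divv(u\otimes u)+\nabla p+(-\Delta)^\alpha u\big]\,dt=dB,\\
\divv u=0
\end{cases}
\end{equation}
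on the torus $\T^3$, where $\alpha\in(0,\frac12)$ and $B$ is a Wiener process with covariance $GG^*$. Rehmeier and Schenke \cite{RS} and, independently, Yamazaki \cite{Y} showed that its martingale solutions are not determined by their initial condition. Our aim is a simpler proof of this fact, see Theorem \ref{Main_Result}.

We start from an explicit process, which is not a solution and whose mean at a given time $T$ can be chosen freely. By convex integration we turn it into an adapted solution on $[0,\infty)$, keeping the initial value and changing the process very little in $H^{-1}$. Different choices of the mean then lead to different laws.

Convex integration originates in the work of Nash \cite{Nash}. The iteration on a Reynolds stress used here is due to De Lellis and Sz\'ekelyhidi \cite{DLS}, and it was applied to the deterministic hypodissipative equations by Colombo, De Lellis and De Rosa \cite{CDLDR}. Buckmaster and Vicol \cite{BV} introduced intermittent building blocks, for which the stress is measured in $L^1$.

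Nonuniqueness in law for the stochastic Navier--Stokes equations was discovered by Hofmanov\'a, Zhu and Zhu \cite{HZZ1}, whose strategy is followed in \cite{RS,Y}. One runs convex integration up to a stopping time which bounds the noise, extends the resulting law beyond that time by a measurable selection of martingale solutions, and compares it with a Galerkin solution. In \cite{HZZ2}, global probabilistically strong solutions are obtained by restarting the construction along a sequence of stopping times. Chen, Dong and Zhu \cite{CDZ} removed the stopping times by iterating estimates in expectation, where each step requires higher moments of the previous one. L\"u and Zhu \cite{LZ} instead truncate the noise at each step and propagate both pathwise and moment bounds. Kinra and Koley \cite{KK} carried out the latter scheme for \eqref{HNSE}, using Beltrami waves with transported phases, and obtained global H\"older continuous solutions when $\Tr[(-\Delta)^{5/2}GG^*]<\infty$.

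\subsection*{Main Result}
Martingale solutions are understood as in \cite{RS}; see Definition \ref{DefMgSol}.

\begin{theorem}\label{Main_Result}
Let $\alpha\in(0,\frac12)$ and suppose that
\begin{equation}\label{trace}
\Tr\big[(-\Delta)^2GG^*\big]<\infty .
\end{equation}
Let $T>0$ and let $x_0\in H^3$ be divergence-free with zero mean, for instance $x_0=0$. Then \eqref{HNSE} has infinitely many martingale solutions on $[0,\infty)$ with initial condition $x_0$ whose marginals at time $T$ are pairwise distinct.
\end{theorem}

This contains \cite[Theorem 1.1]{RS}, which provides two solutions, distinct on $[0,T]$, for some deterministic $x_0\in L^2_\sigma$. Indeed, the hypothesis there is $\Tr[(-\Delta)^{5/2+\sigma-\alpha}GG^*]<\infty$ for some $\sigma>0$, and it implies \eqref{trace} because $\frac52+\sigma-\alpha>2$.

The main simplification comes from homogeneity. If the velocity has size $K$ and the stress has size $K^2$, then all our bounds on the perturbation are linear in $K$, and all bounds on the new stress are quadratic in $K$. No parameter has to be large compared to $K$, so the size of the noise factors out of the whole iteration. To achieve this, we define the amplitudes by first taking square roots of the stress and mollifying afterwards. In the customary order one mollifies first, and differentiating the square root then requires a positive lower bound and produces higher powers of the stress. Our order also makes the perturbation vanish at $t=0$ without a cutoff. As a result the proof needs no stopping times, truncations, moment induction, extension of measures or Galerkin solutions. It also uses no stochastic convolution, transport equation, stationary phase lemma or Schauder estimate. Apart from basic facts about Sobolev spaces and Wiener processes, nothing is quoted.

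The other ingredients are known. Our building blocks are the intermittent shear flows of Beekie, Buckmaster and Vicol \cite{BBV}, who also observed that two nonparallel ones have a small product. That these flows can accommodate dissipation with $\alpha<\frac12$ is noted by Li, Zeng and Zhang \cite{LZZ}. The separate treatment of concentration and oscillation, and the decorrelation behind \eqref{A.1}, follow \cite{BV} and Modena and Sz\'ekelyhidi \cite{MS}. One-sided mollification in time is taken from \cite{HZZ1}, and solutions are told apart by their closeness to different starting fields as in \cite{CDZ}.

Our solutions have a small positive Sobolev regularity, which is what the notion of martingale solution asks for. We do not recover the H\"older continuity that the convex integration schemes of \cite{RS,Y,KK} yield in addition.

\subsection*{Organization of the paper}
In Section \ref{Sect_prelim} we fix the setting and state a pathwise existence result, Theorem \ref{Thm_path}. It is proved in Section \ref{Sect_CI}, and Theorem \ref{Main_Result} is deduced from it in Section \ref{Sect_main}. Appendix \ref{App} proves two elementary lemmas on the building blocks.

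\section{Preliminaries}\label{Sect_prelim}

\subsection{Notation}
Let $\T=\R/2\pi\mathbb{Z}$. Integrals over $\T$ and $\T^3$ refer to the normalized Lebesgue measure. We write $X\lesssim Y$ if $X\le CY$ with a constant $C$ that depends at most on $\alpha$. In particular, implicit constants never depend on time or on the sample point.

For $s\in\R$, $H^s$ is the Sobolev space of scalar, vector or matrix fields on $\T^3$ with norm $\|(1-\Delta)^{s/2}f\|_{L^2}$. The divergence-free vector fields with zero mean form the subspace $H^s_\sigma$. We put $L^2_\sigma=H^0_\sigma$ and let $\PP$ be the orthogonal projection onto these subspaces. For a vector field $f$, define the symmetric matrix field
\[
\mcR f:=\nabla\Delta^{-1}\PP f+(\nabla\Delta^{-1}\PP f)^{\mathsf T},
\]
a variant of the inverse divergence of \cite{DLS}. From the Fourier series one reads off
\begin{equation}\label{fourier}
\divv\mcR f=\PP f,\qquad \|\mcR f\|_{L^2}\lesssim\|f\|_{H^{-1}},\qquad
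\|f-\PP f\|_{L^2}\lesssim\|f\|_{H^{-1}}+\|\divv f\|_{H^{-1}}.
\end{equation}

For $t>0$ we set $\|f\|_{C_tX}:=\sup_{s\in[0,t]}\|f(s)\|_X$, and $\|f\|_{C^\beta_{t,x}}$ is the usual $C^\beta$-norm on $[0,t]\times\T^3$. Regularity along the iteration is measured by
\[
\nn{f}_t:=\|f\|_{C_tH^2}+\sup_{0\le r<s\le t}\frac{\|f(s)-f(r)\|_{H^2}}{|s-r|^{1/3}} .
\]
Since $H^2$ is an algebra and embeds into $C^{1/3}(\T^3)$, we have
\begin{equation}\label{algebra}
\nn{fg}_t\lesssim\nn{f}_t\,\nn{g}_t,\qquad \|f\|_{C^{1/3}_{t,x}}\lesssim\nn{f}_t\lesssim\|f\|_{C^3_{t,x}} .
\end{equation}
Moreover,
\begin{equation}\label{multipliers}
\nn{Af}_t\lesssim\nn{f}_t\qquad\text{for }A\in\{\PP,\ \mcR,\ \mcR\divv,\ \mcR(-\Delta)^\alpha\},
\end{equation}
because these operators are Fourier multipliers in $x$ with bounded symbols.

\subsection{Setting and Framework}
Let $U$ be a Hilbert space and $G\colon U\to L^2_\sigma$ a Hilbert--Schmidt operator satisfying \eqref{trace}. Fix a $GG^*$-Wiener process $B$ on a probability space $(\Omega,\mathcal F,\mathbf P)$, and let $(\mathcal F_t)_{t\ge0}$ be its completed, right-continuous filtration. By \eqref{trace} the increments of $B$ are Gaussian in $H^2_\sigma$, with $\E\|B(s)-B(r)\|_{H^2}^{2q}\le C_{q,G}|s-r|^q$ for all $q\in\N$. Kolmogorov's continuity criterion gives
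\begin{equation}\label{moments}
\E\,\nn{B}_t^{\,q}<\infty\qquad\text{for all }t>0,\ q\in\N .
\end{equation}
After setting $B=0$ on a null set, we have $B(0)=0$ and $\nn{B}_t<\infty$ for all $t$ and $\omega$.

The drift of \eqref{HNSE} is
\[
F\colon L^2_\sigma\to H^{-3}_\sigma,\qquad F(v):=-\PP\divv(v\otimes v)-(-\Delta)^\alpha v .
\]
The embedding $H^2\subset L^\infty$ gives, by duality,
\begin{equation}\label{L1}
\|\PP\divv S\|_{H^{-3}}\lesssim\|S\|_{L^1},
\end{equation}
so $F$ is well defined and Lipschitz on bounded sets.

Let $\Omega_0:=C([0,\infty),H^{-3}_\sigma)$, with generic element $x$, and let $(\mathcal B_t)_{t\geq0}$ be the right-continuous version of its canonical filtration. The following is the notion of solution of \cite{RS}, with initial time $0$.

\begin{definition}\label{DefMgSol}
A Borel probability measure $P$ on $\Omega_0$ is a martingale solution to \eqref{HNSE} on $[0,\infty)$ with initial condition $x_0\in L^2_\sigma$ if the following hold for some $\gamma\in(0,1)$.
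\begin{enumerate}[label=\textup{(M\arabic*)}]
\item $P(x(0)=x_0)=1$.
\item For every $e\in H^3_\sigma$,
\[
M^e_t(x):=\langle x(t)-x_0,e\rangle-\int_0^t\langle F(x(s)),e\rangle\,ds
\]
is a continuous square-integrable $(\mathcal B_t)$-martingale under $P$ with quadratic variation $t\|G^*e\|_U^2$.
\item For every $q\in\N$ there is a continuous function $t\mapsto C_{t,q}\geq 0$, which may depend on $x_0$ and $P$, such that for all $t\ge0$
\[
\E_P\bigg[\sup_{s\le t}\|x(s)\|_{L^2}^{2q}+\int_0^t\|x(s)\|_{L^2}^{2(q-1)}\|x(s)\|_{H^\gamma}^2\,ds\bigg]\le C_{t,q}\big(\|x_0\|_{L^2}^{2q}+1\big).
\]
\end{enumerate}
\end{definition}
Here $M^e_t$ is set to zero on the event $\{\sup_{s\le t}\|x(s)\|_{L^2}=\infty\}\in\mathcal B_t$, which is $P$-null by (M3).

\subsection{Analytically weak solutions}
Given $x_0\in H^3_\sigma$ and $y\in H^2_\sigma$, put
\begin{equation}\label{def_u0}
u_0(t):=x_0+B(t)+tF(x_0)+t^2y,\qquad Z(t):=(1+t)^2\big(1+\|x_0\|_{H^3}^2+\|y\|_{H^2}\big)+\nn{B}_t .
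\end{equation}
Our martingale solutions will be the laws of the following processes.

\begin{theorem}\label{Thm_path}
There is $\gamma=\gamma(\alpha)\in(0,1)$ with the following property. For all $x_0\in H^3_\sigma$, $y\in H^2_\sigma$ and $\varepsilon>0$ there are a deterministic constant $C_\varepsilon$ and an $(\mathcal F_t)$-adapted process $u$ with paths in $C([0,\infty),H^\gamma_\sigma)$ such that, for all $t>0$ and $\omega\in\Omega$,
\begin{gather}
u(t)=x_0+B(t)+\int_0^tF(u(s))\,ds\quad\text{in }H^{-3}_\sigma,\label{equation}\\
\|u\|_{C_tH^\gamma}\le C_\varepsilon Z(t),\qquad \|u-u_0\|_{C_tH^{-1}}\le\varepsilon Z(t).\label{bounds}
\end{gather}
\end{theorem}

\section{Proof of Theorem \ref{Thm_path} by convex integration}\label{Sect_CI}
Fix $x_0$ and $y$. A \emph{Reynolds pair} $(u,R)$ consists of two adapted $H^2$-valued processes, a vector field $u$ with values in $H^2_\sigma$ and a symmetric matrix field $R$, such that for all $t>0$ and $\omega$
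\begin{equation}\label{Reynolds}
u(t)=x_0+B(t)+\int_0^t\big[F(u(s))-\PP\divv R(s)\big]\,ds,\qquad R(0)=0,
\end{equation}
and such that its \emph{size}
\[
K_t(u,R):=1+\nn{u}_t+\nn{R}_t^{1/2}
\]
is finite. We shall construct Reynolds pairs whose stresses $R$ tend to zero in $L^1$. All estimates in this section hold for every $t>0$ and every $\omega$.

\subsection{The starting pair}
\begin{lemma}\label{Lem_start}
Let $u_0$ be as in \eqref{def_u0} and $R_0(t):=\mcR\big[F(u_0(t))-F(x_0)-2ty\big]$. Then $(u_0,R_0)$ is a Reynolds pair and $K_t(u_0,R_0)\lesssim Z(t)$.
\end{lemma}
\begin{proof}
Both processes are adapted, and $R_0(0)=0$ since $u_0(0)=x_0$. By \eqref{fourier}, the integrand in \eqref{Reynolds} equals $F(x_0)+2sy$, so \eqref{Reynolds} holds. As $H^3$ is an algebra, $\|F(x_0)\|_{H^2}\lesssim1+\|x_0\|_{H^3}^2$, and hence $\nn{u_0}_t\lesssim Z(t)$. Now \eqref{algebra} and \eqref{multipliers} give $\nn{R_0}_t\lesssim Z(t)^2$.
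\end{proof}

\subsection{Main iteration}
The point of the next statement is that $\lambda$ is arbitrary: it need not be large in terms of the random and unbounded quantity $K$.

\begin{proposition}[Main iteration]\label{Prop_iteration}
There are $C\ge1$ and $m\in\N$, depending only on $\alpha$, such that for every Reynolds pair $(u,R)$ and every integer $\lambda\ge1$ there is a Reynolds pair $(u+w,R')$ satisfying, with $K=K_t(u,R)$,
\begin{align}
\|w\|_{C_tL^2}^2&\le C\|R\|_{C_tL^1}+C\lambda^{-1}K^2,\label{A.1}\tag{I.1}\\
\|w\|_{C_tH^{-1}}&\le C\lambda^{-1}K,\label{A.2}\tag{I.2}\\
\|R'\|_{C_tL^1}&\le C\lambda^{-1}K^2,\label{A.3}\tag{I.3}\\
K_t(u+w,R')&\le C\lambda^mK.\label{A.4}\tag{I.4}
\end{align}
\end{proposition}

Before proving the proposition, we derive the theorem from it.

\begin{proof}[Proof of Theorem \ref{Thm_path}]
Let $b:=3m+2$, $\gamma:=(1+2b^2)^{-1}$ and $\Lambda_q:=\Lambda^{b^q}$, where $\Lambda\ge\max\{C,2\}$ is an integer to be chosen. Starting from Lemma \ref{Lem_start}, obtain $(u_{q+1},R_{q+1})$ from $(u_q,R_q)$ by Proposition \ref{Prop_iteration} with $\lambda=\Lambda_q^3$. Write $w_{q+1}:=u_{q+1}-u_q$ and $\kappa_q:=K_t(u_q,R_q)$. Then
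\[
\kappa_q\le\Lambda_q\kappa_0\qquad\text{for all }q\ge0 .
\]
Indeed, this is trivial for $q=0$, and if it holds for $q$, then \eqref{A.4} gives $\kappa_{q+1}\le C\Lambda_q^{3m+1}\kappa_0\le\Lambda_{q+1}\kappa_0$. Since $\kappa_0\lesssim Z(t)$, this bound, \eqref{A.2} and \eqref{A.3} yield
\begin{equation}\label{iterates}
\|w_{q+1}\|_{C_tH^2}\lesssim\Lambda_{q+1}Z(t),\qquad
\|w_{q+1}\|_{C_tH^{-1}}\lesssim\Lambda_q^{-2}Z(t),\qquad
\|R_{q+1}\|_{C_tL^1}\lesssim\Lambda_q^{-1}Z(t)^2 .
\end{equation}
Inserting the last estimate into \eqref{A.1}, we find $\|w_{q+2}\|_{C_tL^2}\lesssim\Lambda_q^{-1/2}Z(t)$. As $\Lambda_{q+2}=\Lambda_q^{b^2}$, interpolation gives
\[
\|w_{q+2}\|_{C_tH^\gamma}\le\|w_{q+2}\|_{C_tL^2}^{1-\gamma/2}\|w_{q+2}\|_{C_tH^2}^{\gamma/2}
\lesssim\Lambda_q^{-\frac12+\frac\gamma4(1+2b^2)}Z(t)=\Lambda_q^{-1/4}Z(t).
\]
This is summable in $q$, and $\|u_1\|_{C_tH^\gamma}\lesssim\Lambda_1Z(t)$. Hence, for every $\omega$, $u_q$ converges in $H^\gamma_\sigma$ locally uniformly in time. The limit $u$ is continuous and adapted, and $\|u\|_{C_tH^\gamma}\lesssim\Lambda_1Z(t)$. By \eqref{L1}, \eqref{iterates} and the local Lipschitz continuity of $F$, we can pass to the limit in \eqref{Reynolds} and obtain \eqref{equation}. Finally,
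\[
\|u-u_0\|_{C_tH^{-1}}\lesssim\sum_{q\ge0}\Lambda_q^{-2}Z(t)\le\Lambda^{-1}Z(t),
\]
so \eqref{bounds} holds once $\Lambda$ is large in terms of $\alpha$ and $\varepsilon$.
\end{proof}

\subsection{Proof of the main iteration}
Let $(u,R)$ and $\lambda$ be given, and recall that $K=K_t(u,R)\ge1$.

\subsubsection{Choice of parameters}
Set
\[
n:=\Big\lceil\frac1{1-2\alpha}\Big\rceil,\qquad \ell:=\lambda^{-6},\qquad \nu:=\lambda^{12+n},\qquad m:=57+4n .
\]
For $i=1,\dots,6$, let $k_i$ and $\Gamma_i$ be the vectors and coefficient functions of Lemma \ref{Lem_geom}, and let $\psi_i$ be the profiles of Lemma \ref{Lem_shear} for these values of $\lambda$ and $\nu$. None of these objects depends on $t$ or $\omega$.

\subsubsection{Mollification}
Let $\rho_i:=\Gamma_i(R)$, extended by zero to negative times. By Lemma \ref{Lem_geom} and \eqref{algebra}, we have $\rho_i^2\lesssim|R|$ and
\[
\|\rho_i\|_{C^{1/6}_{t,x}}\lesssim\|R\|_{C^{1/3}_{t,x}}^{1/2}\lesssim K .
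\]
Since $R(0)=0$, this H\"older bound remains true on $(-\infty,t]\times\T^3$. Fix a smooth probability density $\eta$ with compact support in $(0,1)\times(-1,1)^3$, and define the amplitudes by the space-time convolution
\[
a_i:=\eta_\ell*\rho_i,\qquad \eta_\ell:=\ell^{-4}\eta(\cdot/\ell).
\]
They are smooth and vanish for $t\le0$, so $a_i(0)=\partial_ta_i(0)=0$. Both $a_i(t)$ and $\partial_ta_i(t)$, as elements of $H^2$, are continuous functions of $R|_{[0,t]}\in C([0,t],H^2)$, and are therefore adapted. The standard estimates for mollifiers give, for $0\le j\le4$,
\begin{equation}\label{est_a}
\|a_i\|_{C^j_{t,x}}\lesssim\lambda^{6j}K,\qquad
\|a_i-\rho_i\|_{C^0_{t,x}}\lesssim\ell^{1/6}K=\lambda^{-1}K,\qquad
\|a_i\|_{C_tL^2}^2\lesssim\|R\|_{C_tL^1}.
\end{equation}
By the product rule, also
\begin{equation}\label{est_a2}
\|a_i^2\|_{C^2_{t,x}}\lesssim\lambda^{12}K^2 .
\end{equation}

\subsubsection{Construction of \texorpdfstring{$w$}{w}}
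The perturbation is the projection of a sum of six modulated shear flows:
\[
w^{(p)}:=\sum_ia_i\psi_ik_i,\qquad w:=\PP w^{(p)},\qquad w^{(c)}:=w-w^{(p)} .
\]
The fields $w$ and $\partial_tw$ are smooth and adapted, take values in $H^2_\sigma$, and vanish at $t=0$.

\subsubsection{Estimates for \texorpdfstring{$w$}{w}}
Because $k_i\cdot\nabla\psi_i=0$, we have $\divv w^{(p)}=\sum_i(k_i\cdot\nabla a_i)\psi_i$. Apply Lemma \ref{Lem_shear}(iii) with $h=a_i$, $h=\partial_ta_i$ and $h=k_i\cdot\nabla a_i$. In each case $\nu^{-1}\|h\|_{C^1_{t,x}}\lesssim\lambda^{-n}K$ by \eqref{est_a}, so
\[
\|w^{(p)}\|_{C_tH^{-1}}+\|\partial_tw^{(p)}\|_{C_tH^{-1}}+\|\divv w^{(p)}\|_{C_tH^{-1}}\lesssim\lambda^{-n}K .
\]
Together with \eqref{fourier} this gives
\begin{equation}\label{est_w_weak}
\|w\|_{C_tH^{-1}}+\|\partial_tw\|_{C_tH^{-1}}+\|w^{(c)}\|_{C_tL^2}\lesssim\lambda^{-n}K,
\end{equation}
which contains \eqref{A.2}. From Lemma \ref{Lem_shear}(ii), \eqref{est_a} and \eqref{est_w_weak} we get
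\begin{equation}\label{est_w}
\|w\|_{C_tL^2}\le\|w^{(p)}\|_{C_tL^2}\lesssim K,\qquad
\|w\|_{C_tL^1}\le\|w^{(p)}\|_{C_tL^1}+\|w^{(c)}\|_{C_tL^2}\lesssim\lambda^{-1}K .
\end{equation}
The mean of a function is bounded by its $H^{-1}$-norm. Hence, at each time in $[0,t]$, Lemma \ref{Lem_shear}(iii), \eqref{est_a} and \eqref{est_a2} yield
\[
\|a_i\psi_i\|_{L^2}^2=\|a_i\|_{L^2}^2+\int_{\T^3}a_i^2(\psi_i^2-1)\,dx\lesssim\|R\|_{C_tL^1}+\lambda^{-n}K^2 .
\]
Summing over $i$ proves \eqref{A.1}.

\subsubsection{Definition of \texorpdfstring{$R'$}{R'}}
Since $(u,R)$ solves \eqref{Reynolds} and $w(0)=0$, the pair $(u+w,R')$ solves it as well, provided that $R'(0)=0$ and
\begin{equation}\label{new_stress}
\PP\divv R'=\PP\divv\big(R-w\otimes w-u\otimes w-w\otimes u\big)-\partial_tw-(-\Delta)^\alpha w .
\end{equation}
Writing $S^\circ:=S-\frac13(\Tr S)\Id$, we set $R':=R_{\mathrm{mol}}-R_{\mathrm{osc}}-R_{\mathrm{quad}}-R_{\mathrm{lin}}$, where
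\begin{align*}
R_{\mathrm{mol}}&:=\Big(R-\sum_ia_i^2\,k_i\otimes k_i\Big)^\circ,\\
R_{\mathrm{osc}}&:=\mcR\divv\sum_ia_i^2(\psi_i^2-1)\,k_i\otimes k_i,\\
R_{\mathrm{quad}}&:=w\otimes w-\sum_ia_i^2\psi_i^2\,k_i\otimes k_i,\\
R_{\mathrm{lin}}&:=u\otimes w+w\otimes u+\mcR\partial_tw+\mcR(-\Delta)^\alpha w .
\end{align*}
We have $\PP\divv S^\circ=\PP\divv S$ and $\PP\divv\mcR=\PP$. Thus the three sums cancel when $\PP\divv$ is applied to $R'$, and \eqref{new_stress} follows. Each of the four terms is symmetric and adapted, and vanishes at $t=0$.

\subsubsection{Estimates for \texorpdfstring{$R'$}{R'}}
We first bound the four terms in $L^1$.

\smallskip\noindent\emph{Estimate on $R_{\mathrm{mol}}$.}
By Lemma \ref{Lem_geom}, $R_{\mathrm{mol}}=\sum_i(\rho_i^2-a_i^2)(k_i\otimes k_i)^\circ$. Therefore \eqref{est_a} gives
\[
\|R_{\mathrm{mol}}\|_{C_tL^1}\lesssim\sum_i\|\rho_i-a_i\|_{C^0_{t,x}}\|\rho_i+a_i\|_{C^0_{t,x}}\lesssim\lambda^{-1}K^2 .
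\]

\smallskip\noindent\emph{Estimate on $R_{\mathrm{osc}}$.}
As $k_i\cdot\nabla\psi_i=0$, the divergence falls on $a_i^2$ only. By \eqref{fourier}, Lemma \ref{Lem_shear}(iii) and \eqref{est_a2},
\[
\|R_{\mathrm{osc}}\|_{C_tL^1}\lesssim\sum_i\big\|(k_i\cdot\nabla a_i^2)(\psi_i^2-1)\big\|_{C_tH^{-1}}\lesssim\lambda^{-n}K^2 .
\]

\smallskip\noindent\emph{Estimate on $R_{\mathrm{quad}}$.}
Expanding $w\otimes w$, we obtain
\[
R_{\mathrm{quad}}=w\otimes w^{(c)}+w^{(c)}\otimes w^{(p)}+\sum_{i\ne j}a_ia_j\psi_i\psi_j\,k_i\otimes k_j .
\]
Hence $\|R_{\mathrm{quad}}\|_{C_tL^1}\lesssim(\lambda^{-n}+\lambda^{-2})K^2$ by \eqref{est_a}, \eqref{est_w_weak}, \eqref{est_w} and Lemma \ref{Lem_shear}(ii).

\smallskip\noindent\emph{Estimate on $R_{\mathrm{lin}}$.}
By \eqref{fourier} and interpolation, $\|\mcR(-\Delta)^\alpha w\|_{L^2}\lesssim\|w\|_{H^{2\alpha-1}}\le\|w\|_{H^{-1}}^{1-2\alpha}\|w\|_{L^2}^{2\alpha}$. Using \eqref{algebra}, \eqref{est_w_weak} and \eqref{est_w}, we conclude that
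\begin{align*}
\|R_{\mathrm{lin}}\|_{C_tL^1}&\lesssim\|u\|_{C^0_{t,x}}\|w\|_{C_tL^1}+\|\partial_tw\|_{C_tH^{-1}}+\|w\|_{C_tH^{-1}}^{1-2\alpha}\|w\|_{C_tL^2}^{2\alpha}\\
&\lesssim\lambda^{-1}K^2+\lambda^{-n}K+\lambda^{-n(1-2\alpha)}K .
\end{align*}
Since $n\geq n(1-2\alpha)\ge1$ and $K\ge1$, the four estimates add up to \eqref{A.3}.

\smallskip\noindent\emph{Size of the new pair.}
By \eqref{est_a} and Lemma \ref{Lem_shear}(i), a derivative of $a_i$ or $\psi_i$ costs at most a factor $\lambda^2\nu$. Thus
\[
\|a_i\|_{C^4_{t,x}}+\|a_i\psi_i\|_{C^4_{t,x}}\lesssim\lambda(\lambda^2\nu)^4K=\lambda^mK,
\]
and \eqref{algebra} and \eqref{multipliers} imply
\[
\nn{a_i}_t+\nn{a_i\psi_i}_t+\nn{w}_t+\nn{\partial_tw}_t\lesssim\lambda^mK .
\]
We also have $\nn{u}_t\le K$ and $\nn{R}_t\le K^2$. Applying \eqref{algebra} and \eqref{multipliers} to the four formulas that define $R'$ gives $\nn{R'}_t\lesssim\lambda^{2m}K^2$. This proves \eqref{A.4}. In particular $(u+w,R')$ is a Reynolds pair, and Proposition \ref{Prop_iteration} is established. \qed

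\section{Proof of the main result}\label{Sect_main}

\begin{proposition}\label{Prop_law}
The law $P$ on $\Omega_0$ of any process $u$ from Theorem \ref{Thm_path} is a martingale solution to \eqref{HNSE} on $[0,\infty)$ with initial condition $x_0$.
\end{proposition}
\begin{proof}
Property (M1) follows from \eqref{equation}. By \eqref{bounds}, the left-hand side of (M3) is at most $(1+t)C_\varepsilon^{2q}\,\E Z(t)^{2q}$. This function of $t$ is nondecreasing, and finite by \eqref{moments}, so it has a continuous majorant. This proves (M3).

For (M2), let $e\in H^3_\sigma$. By \eqref{equation}, $M^e_t(u)=\langle B(t),e\rangle$, which is a real $(\mathcal F_t)$-Wiener process with variance $t\|G^*e\|_U^2$. Let $N_t$ denote either $M^e_t$ or $(M^e_t)^2-t\|G^*e\|_U^2$, so that $N_t(u)$ is a continuous $(\mathcal F_t)$-martingale. If $s<t$ and $A\in\mathcal B_s$, then $\{u\in A\}\in\bigcap_{r>s}\mathcal F_r=\mathcal F_s$, because $u$ is adapted. Therefore
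\[
\E_P\big[(N_t-N_s)\mathbf 1_A\big]=\E\big[(N_t(u)-N_s(u))\mathbf 1_{\{u\in A\}}\big]=0 .
\]
Thus both processes are $(\mathcal B_t)$-martingales under $P$, which is (M2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main_Result}]
Let $f\in H^2_\sigma$ be arbitrary and choose $y:=T^{-2}\big(f-x_0-TF(x_0)\big)\in H^2_\sigma$. Then $u_0(T)=f+B(T)$ has mean $f$. For every $\varepsilon>0$, Theorem \ref{Thm_path} and Proposition \ref{Prop_law} provide a martingale solution $P$ with initial condition $x_0$ such that
\[
\big\|\E_P[x(T)]-f\big\|_{H^{-1}}\le\E\|u(T)-u_0(T)\|_{H^{-1}}\le\varepsilon\,\E Z(T).
\]
The number $\E Z(T)$ is finite and does not depend on $\varepsilon$. Consequently, the means at time $T$ of the martingale solutions starting from $x_0$ are dense in $H^{-1}_\sigma$. In particular, these solutions have infinitely many different marginals at time $T$.
\end{proof}

\appendix
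\section{Intermittent shear flows}\label{App}
Let $k_1,\dots,k_6$ be the vectors $(1,\pm1,0)$, $(1,0,\pm1)$, $(0,1,\pm1)$, and let $k_i^\perp$ be obtained from $k_i$ by reversing the sign $\pm$. Then $k_i\cdot k_i^\perp=0$ and $|k_i^\perp|^2=2$, and no two of the $k_i^\perp$ are parallel. The first lemma is a homogeneous form of the decomposition into rank-one matrices that goes back to \cite{Nash}.

\begin{lemma}\label{Lem_geom}
There are functions $\Gamma_1,\dots,\Gamma_6\geq0$ on the space of symmetric $3\times3$ matrices such that $\Gamma_i(0)=0$, $|\Gamma_i(S)-\Gamma_i(S')|\lesssim|S-S'|^{1/2}$, and
\[
S-\sum_i\Gamma_i(S)^2\,k_i\otimes k_i\in\R\,\Id\qquad\text{for every }S .
\]
\end{lemma}
\begin{proof}
The differences $k_i\otimes k_i-k_i^\perp\otimes k_i^\perp$ span the symmetric matrices with zero diagonal. The corresponding sums are $\diag(2,2,0)$, $\diag(2,0,2)$ and $\diag(0,2,2)$, which span the diagonal matrices. So the six matrices $k_i\otimes k_i$ form a basis, and their sum is $4\,\Id$. Write $S=\sum_ic_i(S)\,k_i\otimes k_i$ with linear forms $c_i$, and set
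\[
\Gamma_i(S):=\big(c_i(S)-\min_jc_j(S)\big)^{1/2}.
\]
This is the square root of a nonnegative Lipschitz function vanishing at $0$, and the matrix in the statement equals $4\min_jc_j(S)\,\Id$.
\end{proof}

The vector fields $\psi_ik_i$ built from the next lemma are the intermittent shear flows of \cite{BBV}. The parameter $\lambda$ governs their concentration and $\nu$ their oscillation.

\begin{lemma}\label{Lem_shear}
For all integers $\lambda,\nu\ge1$ there are $\psi_1,\dots,\psi_6\in C^\infty(\T^3,\R)$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $k_i\cdot\nabla\psi_i=0$, and $\|\psi_i\|_{C^j}\lesssim\lambda(\lambda^2\nu)^j$ for $0\le j\le4$;
\item $\|\psi_i\|_{L^2}=1$, $\|\psi_i\|_{L^1}\le\lambda^{-1}$, and $\|\psi_i\psi_j\|_{L^1}\le\lambda^{-2}$ for $i\ne j$;
\item $\|h\psi_i\|_{H^{-1}}+\|h(\psi_i^2-1)\|_{H^{-1}}\lesssim\nu^{-1}\|h\|_{C^1}$ for every $h\in C^1(\T^3)$.
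\end{enumerate}
\end{lemma}
\begin{proof}
Fix $\phi\in C^\infty_c((0,2\pi))$ with $\int_0^{2\pi}\phi=0$ and $\int_0^{2\pi}\phi^2=2\pi$, extended by zero to $\R$. Let $\psi$ be the $2\pi$-periodic function equal to $\lambda\phi(\lambda^2s)$ for $s\in[0,2\pi)$. Then $\int_\T\psi=0$, $\int_\T\psi^2=1$ and $\int_\T|\psi|\le\lambda^{-1}$. Put
\[
\psi_i(x):=\psi(\nu k_i^\perp\cdot x).
\]
Property (i) is immediate.

For $i\neq j$ and continuous functions $f,g$ on $\T$,
\[
\int_{\T^3}f(\nu k_i^\perp\cdot x)\,g(\nu k_j^\perp\cdot x)\,dx=\int_\T f\int_\T g .
\]
This holds for exponentials because $k_i^\perp$ and $k_j^\perp$ are linearly independent, and in general by uniform approximation. The choices $(f,g)=(\psi^2,1)$, $(|\psi|,1)$ and $(|\psi|,|\psi|)$ give (ii).

For (iii), let $g$ be either $\psi$ or $\psi^2-1$. Then $\int_\T g=0$ and $\int_\T|g|\le2$, so the primitive $s\mapsto\int_0^sg(r)\,dr$ is periodic and bounded by $4\pi$. Let $\Psi(x)$ be its value at $s=\nu k_i^\perp\cdot x$. By the product rule,
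\[
2\nu\,h\,g(\nu k_i^\perp\cdot x)=k_i^\perp\cdot\nabla(h\Psi)-(k_i^\perp\cdot\nabla h)\Psi .
\]
The $H^{-1}$-norm of the right-hand side is at most $\sqrt2\,\big(\|h\Psi\|_{L^2}+\|\Psi\nabla h\|_{L^2}\big)\lesssim\|h\|_{C^1}$.
\end{proof}

\end{document}
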